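\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{ntheorem}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Ehrhart Polynomials with Large Leading Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically and in every dimension $d \geq 3$, which polynomials with large leading coefficient are Ehrhart polynomials. The answer involves only the symmetric polynomial $a(t)$ in Stapledon's decomposition, and it is given by linear inequalities. There is a convex cone $C_d$ such that $a(t)$ is close to $C_d$ for every lattice polytope. Conversely, an integer-valued polynomial with constant term $1$ for which $a(t)$ lies well inside $C_d$ is an Ehrhart polynomial as soon as its leading coefficient is large enough. For $d \leq 8$ we compute the cone and show that the known inequalities are sufficient, in this sense, up to an additive constant.
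\end{abstract}

\maketitle

\section{Introduction}

Let $P \subseteq \R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. The number $f_P(m)$ of lattice points in $mP$ is a polynomial in $m$, the \emph{Ehrhart polynomial} of $P$ \cite{Ehr}. It is integer-valued, its constant term is $1$ and its leading coefficient is the volume of $P$. We call any integer-valued polynomial
\[
f(m) = c_d m^d + \cdots + c_1 m + c_0 \quad \textrm{with } c_0 = 1
\]
\emph{admissible}, and we define its \emph{$\delta$-polynomial} $\delta(t) = \delta_0 + \cdots + \delta_d t^d$ by
\[
\sum_{m \geq 0} f(m) t^m = \delta(t)/(1-t)^{d+1}.
\]
The basic problem of the subject is to decide which admissible polynomials are Ehrhart polynomials, preferably by means of inequalities \cite{StaInequalities, StaAdditive}. Scott solved it for $d = 2$ \cite{Sco}. From now on $d \geq 3$.

The \emph{boundary polynomial} of $f$ is
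\[
a(t) = a_0 + \cdots + a_d t^d = \frac{\delta(t) - t^{d+1}\delta(t^{-1})}{1-t}.
\]
It has integer coefficients, and satisfies $a_0 = 1$, $a(t) = t^d a(t^{-1})$ and
\begin{equation}\label{odd}
a(t)/(1-t)^d = 1 + \sum_{m \geq 1} \big( f(m) - (-1)^d f(-m) \big) t^m.
\end{equation}
Thus $a(t)$ carries the same information as $c_{d-1}, c_{d-3}, \ldots$. When $f = f_P$, Ehrhart Reciprocity shows that (\ref{odd}) counts lattice points in the dilates of $\partial P$. In this case $a(t)$ is the first summand in the symmetric decomposition of Betke and McMullen \cite{BM} and Stapledon \cite{StaInequalities} (see also \cite{BB, JS}), and
\begin{equation}\label{known1}
1 \leq a_1 \leq a_i \quad \textrm{for } i = 2, \ldots, d-1,
\end{equation}
\begin{equation}\label{known2}
a_1 + a_2 \leq a_3 + a_4 \quad \textrm{if } d \geq 7.
\end{equation}
Both inequalities are due to Stapledon. The first (Theorem 2.14 in \cite{StaInequalities}) sharpens a result of Hibi \cite{Hib}, and the second belongs to an infinite family obtained in \cite{StaAdditive} from additive number theory. There are also constraints which involve the volume, such as Stanley's inequalities \cite{StanDecompositions, StanHilbert} and Hensley's bound \cite{Hen}.

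Much less is known about sufficiency. There are classifications when $\delta(t)$ has small degree or $P$ has small volume (see, for example, \cite{HT, HHN}). For polytopes of dimension at most $6$ with an interior lattice point, Stapledon used examples of Payne \cite{Pay} to find all valid linear inequalities of a certain type \cite{StaAdditive}. This leaves open which integer solutions of the inequalities occur.

Adding a multiple of $m^d$ to $f$ does not change $a(t)$, so a violation of (\ref{known1}) or (\ref{known2}) cannot be repaired by increasing the volume. We show that essentially every other defect can be. We say that a boundary polynomial $a(t)$ is \emph{unobstructed} if there is a constant $\lambda$ such that \emph{every} admissible polynomial with boundary polynomial $a(t)$ and
\[
c_d \geq \lambda \, (|c_0| + \cdots + |c_{d-1}|)
\]
is the Ehrhart polynomial of a $d$-dimensional lattice polytope. In particular, if $f$ has an unobstructed boundary polynomial, then $f(m) + cm^d$ is an Ehrhart polynomial for all large integers $c$.

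Let $V$ be the $\lfloor d/2 \rfloor$-dimensional space of real polynomials $p$ with $p(t) = t^d p(t^{-1})$ and $p(0) = 0$. We write $a^{\circ} = a(t) - 1 - t^d \in V$, and we write $\|p\|$ for the sum of the absolute values of the coefficients of $p$. Our main result is the following (Theorem \ref{main}).

\begin{ntheorem}
There is a closed convex cone $C_d \subseteq V$ with non-empty interior and the following property. Let $\epsilon > 0$ and let $a(t)$ be the boundary polynomial of an admissible polynomial, with $\|a\|$ sufficiently large in terms of $d$ and $\epsilon$.
\begin{enumerate}
\item If $\dist(a^{\circ}, C_d) \geq \epsilon \|a\|$, then no $d$-dimensional lattice polytope has boundary polynomial $a(t)$.
\item If $\dist(a^{\circ}, V \smallsetminus C_d) \geq \epsilon \|a\|$, then $a(t)$ is unobstructed.
\end{enumerate}
\end{ntheorem}

\begin{rem}
It follows that almost all integer points in the convex hull of the boundary polynomials of lattice polytopes are unobstructed (Corollary \ref{density}). In other words, up to a set of density zero, linear inequalities and integrality are the only constraints on the coefficients $c_1, \ldots, c_{d-1}$ of an Ehrhart polynomial. Such convexity should not be expected once $c_d$ is included. By Scott's theorem, the $\delta$-vectors of polygons, ordered by area, make up only half of the integer points in their convex hull.
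\end{rem}

In low dimensions the cone is explicit and the error is bounded (Theorem \ref{low}).

\begin{ntheorem}
For $d \leq 8$ there is a constant $\kappa$ such that $a(t)$ is unobstructed whenever
\[
a_1 \geq \kappa, \qquad a_i \geq a_1 + \kappa \ \textrm{ for } i = 2, \ldots, \lfloor d/2 \rfloor,
\]
and, if $d = 7$ or $d = 8$, also $a_3 + a_4 \geq a_1 + a_2 + \kappa$.
\end{ntheorem}

By (\ref{known1}) and (\ref{known2}), the same conditions with $\kappa = 0$ are necessary.

\begin{rem}
We do not solve the whole classification problem. The constant $\lambda$ depends on $a(t)$ and we give no bound for it. Polynomials near the boundary of $C_d$ are left undecided. For $d \geq 9$ we describe $C_d$ by infinitely many generators and do not find its defining inequalities.
\end{rem}

The proof has three ingredients. First, we give up convexity and work with simplicial spheres mapped to $\Z^d$. These can be glued, and this accounts for the cone. Similar non-convex objects appear in \cite{StaAdditive}. Second, we restore convexity without changing any face, using the sieve of Ekedahl \cite{Eke} and Poonen \cite{Poo}. Third, we raise the upper boundary of the polytope by an integral piecewise linear function, much as for the chimney polytopes of \cite{HPPS}. This changes $f_P$ linearly and fixes $a(t)$. The main difficulty is to design an upper boundary, with size independent of $a(t)$, for which these changes fill an open cone around $m^d$. We do this using the Euler--Maclaurin formula and the splines of Curry and Schoenberg \cite{CS}.

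\section{Ehrhart Polynomials with Large Leading Coefficient}

We keep the notation of the introduction and set $n = d-1$ and $q = \lfloor n/2 \rfloor$. For regular and placing triangulations see \cite{DRS}, and for Schlegel diagrams and connected sums see \cite{Zie}.

A \emph{lattice sphere} $(\T, \phi)$ consists of the boundary complex $\T$ of a simplicial $d$-polytope and a map $\phi$ from its vertices to $\Z^d$, such that the vertices of each facet have affinely independent images. We do not ask that $\phi$ embed $\T$. Each face $F$ has a finite group
\[
G_F = \Big\{ \alpha \in (\Q/\Z)^F \ \Big| \ \sum_{v \in F} \alpha_v (\phi(v), 1) \in \Z^{d+1} \Big\},
\]
whose order is the normalised volume of $\phi(F)$. We call $F$ \emph{unimodular} if $G_F = 0$. If $E \subseteq F$, then $G_E$ is the subgroup of $G_F$ of elements supported on $E$. The \emph{age} of $\alpha$ is the sum of its coordinates, taken in $[0,1)$. Let $B_F(t)$ enumerate by age the elements of $G_F$ with no zero coordinate, so that $B_{\emptyset}(t) = 1$, and let $h_F(t)$ be the $h$-polynomial of the link of $F$. We define
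\begin{equation}\label{box}
a_{\T}(t) = \sum_{F \in \T} B_F(t) h_F(t).
\end{equation}
As in \cite{BM, StaInequalities}, this polynomial is symmetric of degree $d$, with constant term $1$ and non-negative coefficients. The series $a_{\T}(t)/(1-t)^d$ is the sum over all faces $F$ of the series counting, by height, the lattice points in the relative interior of the cone over $\phi(F) \times \{1\}$. Moreover,
\begin{equation}\label{norm}
\|a_{\T}\| = \sum_{F \textrm{ a facet}} |G_F|.
\end{equation}
A regular triangulation of the boundary of a lattice polytope $P$ is a lattice sphere, and (\ref{box}) is then the boundary polynomial of $P$.

\begin{lemma}\label{glue}
Let $(\T, \phi)$ be a lattice sphere and let $F$ be a facet.
\begin{enumerate}
\item Suppose that $F$ is unimodular and that $F'$ is a unimodular facet of a lattice sphere $(\T', \phi')$. Then $\phi$ extends to the connected sum along $F$ and $F'$ so that all faces keep their groups. The resulting polynomial is $a_{\T} + a_{\T'}^{\circ}$.
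\item By stacking $d$ times inside $F$ and extending $\phi$, we can create at least two unimodular facets, while changing $a_{\T}$ by at most $d^2 |G_F|$ in norm.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply an affine automorphism of $\Z^d$ to make $\phi'(F')$ agree with $\phi(F)$. In the generating series we lose two copies of the closed cone over $F$ and regain one copy of its boundary. The polynomial is therefore $a_{\T} + a_{\T'} - 2 + (1 - t^d)$.

For (2), replace $F$ by the cone over its boundary from a new vertex $w$, and put $\phi(w)$ at lattice distance one from the hyperplane through $\phi(F)$. Then $G_{E \cup w} = G_E$ for all $E \subsetneq F$. In (\ref{box}) the term $B_F$ disappears, the new faces contribute nothing, and $h_E$ increases by $t + \cdots + t^{d - |E| - 1}$ for $E \subsetneq F$. The change has norm at most $d|G_F|$. Repeat this, each time in a new facet that omits one more vertex of $F$. After $d-1$ steps we have a unimodular facet, and the last step turns it into $d$ of them.
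\end{proof}

Let $\Sigma \subseteq V$ be the set of polynomials $a_{\T}^{\circ}$, where $\T$ ranges over lattice spheres with at least two unimodular facets. By Lemma \ref{glue}, $\Sigma$ is closed under addition. We define $C_d$ to be the closed convex cone generated by $\Sigma$.

\begin{exa}\label{blocks}
Let $b = (b_1, \ldots, b_r)$ be positive integers with $\sum (b_j + 1) = d$, and let $L$ be their least common multiple. For an integer $k \geq 0$, consider the simplex spanned by the unit vectors in the lattice
\[
\Z^{d+1} + \Z \cdot \tfrac{1}{kL+1}(1, \ldots, 1, -b_1, \ldots, -b_r, 0),
\]
with $\sum b_j$ entries equal to $1$. One facet has a cyclic group of order $kL+1$, and all other proper faces are unimodular. The $l$th multiple of the generator has age $\sum_j \lceil b_j l/(kL+1) \rceil$ for $1 \leq l \leq kL$. For $1 \leq s \leq L$, the interval $((s-1)/L, s/L)$ contains exactly $k$ of the numbers $l/(kL+1)$. Hence
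\[
u + k p_b \in \Sigma, \quad \textrm{where } u = t + \cdots + t^{d-1} \textrm{ and } p_b = \sum_{s=1}^{L} t^{\sum_j \lceil b_j s/L \rceil}.
\]
If $b = (d - 2i + 1, 1, \ldots, 1)$, with $i - 1$ ones after the first entry, then $p_b = t^i + \cdots + t^{d-i}$. So $\Sigma$ generates the group of integer polynomials in $V$, and $C_d$ has non-empty interior.
\end{exa}

\begin{lemma}\label{deep}
Fix $\epsilon > 0$ and an integer polynomial $p_0 \in V$. Every integer polynomial $p \in V$ with $\dist(p, V \smallsetminus C_d) \geq \epsilon \|p\|$ and $\|p\|$ sufficiently large lies in $p_0 + \Sigma$.
\end{lemma}
\begin{proof}
The unit vectors at distance at least $\epsilon/2$ from $V \smallsetminus C_d$ form a compact subset of the interior of $C_d$. They therefore lie in the cone $C$ spanned by a finite subset $\Sigma_0$ of $\Sigma$, and we may assume that $\Sigma_0$ generates the group of integer polynomials in $V$. An integer point of $C$ is a non-negative integer combination of $\Sigma_0$ plus one of finitely many remainders. Each remainder is an integer combination of $\Sigma_0$. Hence there is $s_0 \in \Sigma$ whose sum with any integer point of $C$ lies in $\Sigma$. For large $p$ we have $p - p_0 - s_0 \in C$.
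\end{proof}

We can now prove the necessity half of the main theorem. The delicate case is that of a polytope with few facets, all of them large, since Lemma \ref{glue} is then too costly.

\begin{theorem}\label{necessary}
For lattice spheres, $\dist(a_{\T}^{\circ}, C_d) = o(\|a_{\T}\|)$ as $\|a_{\T}\| \to \infty$.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of lattice spheres with $N = \|a_{\T}\| \to \infty$ and $\dist(a_{\T}^{\circ}, C_d) \geq \epsilon N$. By Lemma \ref{glue}, every facet has $|G_F| \geq \epsilon N/d^2$. By (\ref{norm}), the number of facets is bounded. After passing to a subsequence, $\T$ is fixed and $|G_E|/N$ converges for every face $E$. We call $E$ \emph{heavy} if the limit is positive, and we call a minimal heavy face a \emph{core}. A core has at least two vertices. If $E$ and $E'$ are heavy faces of a facet $F$, then
\[
|G_{E \cap E'}| = |G_E \cap G_{E'}| \geq |G_E||G_{E'}|/|G_F|,
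\]
so $E \cap E'$ is heavy. Thus every heavy face contains exactly one core, and
\begin{equation}\label{cores}
a_{\T} = \sum_{E \textrm{ a core}} \ \sum_{F \supseteq E} B_F h_F + o(N).
\end{equation}

Fix a core $E$ and a new vertex $w$. Let $\T_E$ be the join of the link of $E$ with the boundary of the simplex $E \cup w$. It is the boundary complex of a free sum of simplicial polytopes. The faces containing $E$, and their links, are the same in $\T_E$ as in $\T$. The facets of $\T_E$ not containing $E$ have the form $A_1 \cup w, \ldots, A_r \cup w$, where each $A_i$ arises from a facet of $\T$ containing $E$ by deleting a vertex of $E$. In particular, $A_i$ is not heavy.

Let $\pi_i : \Z^d \to \Z^2$ be a surjective affine map vanishing on $\phi(A_i)$. The points $x \in \Z^d$ for which $\pi_i(x)$ is zero, or has coordinates with greatest common divisor larger than $r$, have upper density at most $\sum_{l > r} l^{-2} < 1/r$. Choose $\phi(w)$ outside these $r$ sets. Then $\T_E$ is a lattice sphere and $|G_{A_i \cup w}| \leq r|G_{A_i}| = o(N)$. It follows that $a_{\T_E}$ equals the inner sum in (\ref{cores}) up to $o(N)$. By Lemma \ref{glue}, it also follows that $\dist(a_{\T_E}^{\circ}, C_d) = o(N)$. Summing over the cores gives a contradiction.
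\end{proof}

We turn to the construction of polytopes. Let $\Pi \subseteq \R^n$ be a simplicial $n$-polytope and let $\D$ be a triangulation of $\Pi$ that does not subdivide its boundary. We refer to the maximal simplices as \emph{cells}. Let $L(\D)$ be the space of continuous functions on $\R^n$ that are affine on each cell and vanish outside $\Pi$. Let $K(\D) \subseteq L(\D)$ be the open cone of those that are concave on $\Pi$ and have the cells as their domains of linearity there. We call $\D$ a \emph{dome} if $K(\D) \neq \emptyset$.

The following facts are standard. A dome remains a dome when its vertices are perturbed. A Schlegel diagram of a simplicial $d$-polytope is a dome over a simplex. Replacing a cell of a dome by a dome over that cell gives a dome. Two domes over $\Pi$, glued along $\partial \Pi$, form the boundary complex of a simplicial $d$-polytope.

The \emph{level} of a point of $\R^n$ or $\R^d$ is its first coordinate. For a compactly supported, continuous, piecewise linear function $g$ on $\R^n$, let $s_g(\tau)$ be its integral over the hyperplane of level $\tau$. This is a continuous, piecewise polynomial function of degree at most $n$. We record the total jumps of its derivatives,
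\[
J_j(g) = \sum_{\tau} \big( s_g^{(j)}(\tau+) - s_g^{(j)}(\tau-) \big), \qquad J(g) = (J_1(g), J_3(g), \ldots, J_{2q-1}(g)).
\]
The indices in $J(g) \in \R^q$ are the odd numbers $j \leq d-2$.

If $g \geq 0$, we may compute $s_g$ by triangulating the region under its graph. By \cite{CS}, the slice at level $\tau$ of a $d$-simplex $\sigma$ with vertices of levels $t_0, \ldots, t_d$ has volume $d \vol(\sigma)$ times the divided difference of $x \mapsto \max(x - \tau, 0)^{d-1}$ at $t_0, \ldots, t_d$. We need two consequences.
\begin{enumerate}
\item[(A)] Each jump of a derivative of this function is $\vol(\sigma)$ times a function of the levels, which is continuous as long as the pattern of equalities among the levels is fixed.
\item[(B)] If exactly $\mu$ vertices have level $\tau$, then the derivatives of order less than $d - \mu$ are continuous at $\tau$, and the derivative of order $d - \mu$ jumps by
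\[
\frac{d! \, \vol(\sigma)}{(\mu - 1)! \prod_{t_l \neq \tau} (t_l - \tau)}.
\]
\end{enumerate}

\begin{lemma}\label{dome}
There is a dome $\D$ with $J(K(\D)) = \R^q$.
\end{lemma}
\begin{proof}
Let $\Delta \subseteq \R^n$ be an $n$-simplex whose vertices have distinct levels, and let $j \leq d-2$ be odd. Choose a face $\Gamma$ of $\Delta$ with $j+1$ vertices, including the lowest and the highest. For each other vertex $v$ of $\Delta$, choose a point $v' \in \Gamma$ of the same level. The vectors $v - v'$ span a subspace $W$ of dimension $n - j$, and projection along $W$ maps $\Delta$ onto $\Gamma$. In the interior of $\Delta$, choose an $(n-j)$-simplex $F$ parallel to $W$, at a level $\tau$ that is not the level of a vertex of $\Delta$.

Let $g$ be the function supported on $\Delta$ such that the region under its graph is $\conv(\Delta \times 0, F \times 1)$. Triangulate this polytope by starting with the $d$-simplex $\sigma = \conv(\Gamma \times 0, F \times 1)$ and placing the remaining vertices. The facets of $\sigma$ that contain $F \times 1$ are parallel to $W$, so they lie in supporting hyperplanes of the polytope. Hence $\sigma$ is the only $d$-simplex containing all $d - j$ vertices of $F \times 1$. By (B), $J_i(g) = 0$ for $i < j$, and $J_j(g)$ has sign $(-1)^l$, where $l$ is the number of vertices of $\Gamma$ below level $\tau$. We can take $l = 1$, and for $j \geq 3$ we can also take $l = 2$. Let $g_1, \ldots, g_r$ be the functions obtained from all these choices of $j$ and $l$. By descending induction on $j$, the cone spanned by the $J(g_i)$ is the half-space $\{ J_1 \leq 0 \}$.

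Next, let $\Pi_0$ be a simplex with $\Delta$ in its interior, such that all vertices of $\Pi_0$ and $\Delta$ have distinct levels. For small $\eta > 0$, add $d - 2$ general points at the level of the lowest vertex of $\Pi_0$ and within distance $\eta$ of it. The convex hull $\Pi$ is simplicial and has a facet $H$ at its lowest level. Let $g_0$ be the function supported on $\Pi$ with region $\conv(\Pi \times 0, \Delta \times 1)$ under its graph. Triangulate this polytope by placing its vertices, with the $d-2$ extra points last. By (B), the simplices that use no extra point contribute nothing to $J(g_0)$. The others have levels in a fixed finite set and total volume tending to zero with $\eta$. Hence $J(g_0) \to 0$ as $\eta \to 0$. Only the simplices containing $H \times 0$ contribute to $J_1(g_0)$, and (B) gives $J_1(g_0) > 0$.

The function $g_0$ is constant on $\Delta$, and its gradient jumps across each facet of $\Delta$ by at least the reciprocal of the diameter of $\Pi$. So there is $\epsilon_0 > 0$, independent of $\eta$, such that the functions
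\begin{equation}\label{family}
g_0 + \epsilon_1 g_1 + \cdots + \epsilon_r g_r, \qquad 0 < \epsilon_i < \epsilon_0,
\end{equation}
are concave on $\Pi$ and have the same domains of linearity. Fix $\eta$ so small that $-J(g_0)$ lies in the open set $\{ \sum \epsilon_i J(g_i) \mid 0 < \epsilon_i < \epsilon_0 \}$. Then $J$ maps the family (\ref{family}) onto a neighbourhood of the origin.

In each domain of linearity, the vertices on $\partial \Pi$ belong to one proper face of $\Pi$, and so are affinely independent. A generic perturbation of the heights of the interior vertices therefore refines the subdivision to a dome $\D$. The closure of the cone $K(\D)$ contains (\ref{family}), so $J$ maps it onto $\R^q$. Adding a fixed element of $K(\D)$ finishes the proof.
\end{proof}

We will use the following form of Ekedahl's sieve (Lemma 5.1 and the proof of Theorem 3.1 in \cite{Poo}). Let two polynomials in $\Z[x_1, \ldots, x_r]$ be coprime over $\Q$. Then they have $O(p^{r-2})$ common zeros modulo a prime $p$. Moreover, the upper density of the points of $\Z_{>0}^r$ at which their values have a common prime factor $p \geq p_0$ tends to zero as $p_0 \to \infty$.

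For a lattice sphere $(\T, \phi)$ with $\nu$ facets, choose a positive integer $e$ divisible by all the orders $|G_F|$ and all the primes $p \leq d\nu$. We call $M = e^2$ a \emph{modulus} for $(\T, \phi)$.

\begin{lemma}\label{sieve}
Let $M$ be a modulus for $(\T, \phi)$. Let $\psi_x$ be a family of maps from the vertices of $\T$ to $\Z^d$, depending affinely on $x \in \Z^r$, with $\psi_{x_0} \equiv \phi \pmod M$ for some $x_0$. For each facet $F$, suppose that the locus where $\psi_x(F)$ is affinely dependent has codimension at least two over $\mathbb{C}$, and at least one over each $\overline{\mathbb{F}}_p$. Let $\Omega \subseteq \R_{>0}^r$ be an open box. Then, for all large $R$, there is $x \in \Z^r \cap R\Omega$ such that $(\T, \psi_x)$ is a lattice sphere with the same groups as $(\T, \phi)$.
\end{lemma}
\begin{proof}
Say that $x$ is \emph{bad at $p$} if $\psi_x(F)$ is affinely dependent modulo $p$ for some facet $F$. This means that $p$ divides all maximal minors of the matrix with rows $(\psi_x(v), 1)$, $v \in F$. These minors have degree at most $d$ in $x$ and do not all vanish identically modulo $p$. So the proportion $\epsilon_p$ of bad residue classes is at most $d\nu/p$, which is less than $1$ if $p \nmid M$. The minors have no common factor over $\Q$, so two integer combinations of them are coprime. Hence $\epsilon_p = O(p^{-2})$.

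The points $x \equiv x_0 \pmod M$ that are bad at no prime $p < p_0$ with $p \nmid M$ form a periodic set. Its density is at least $M^{-r} \prod_{p \nmid M} (1 - \epsilon_p)$, a positive number independent of $p_0$. Taking $p_0$ large and applying the sieve, we find for all large $R$ a point $x \equiv x_0 \pmod M$ in $R\Omega$ that is bad only at primes dividing $M$.

Let $G_F'$ be the group of $F$ for $\psi_x$. It is finite, and its order has only prime factors dividing $e$. Since $\psi_x \equiv \phi \pmod{e^2}$, the elements of $G_F'$ killed by $e^2$ are exactly those of $G_F$, and so are killed by $e$. Therefore $G_F' = G_F$.
\end{proof}

The sufficiency half of the main theorem rests on the following exact statement.

\begin{theorem}\label{sufficient}
There is a boundary polynomial $a_*$, depending only on $d$, such that every polynomial in $a_* + \Sigma$ is unobstructed.
\end{theorem}
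\begin{proof}
\emph{Step 1: the upper dome.}
Let $\D$ be a dome over $\Pi \subseteq \R_{>0}^n$ as in Lemma \ref{dome}. Choose $h_1, \ldots, h_s \in K(\D)$ such that the $J(h_i)$ positively span $\R^q$. No cell contains two facets of $\Pi$, so there are distinct cells $S_0, \ldots, S_q$. Choose an interior point $w_i$ of each $S_i$ and an interior point $o$ of $\Pi$.

Let $Y$ be the vector space of all ways to position the vertices of $\D$, the $w_i$ and $o$ in $\R^n$, subject to the condition that vertices of $\D$ of equal level keep equal levels. We move the functions $h_i$ by keeping their values at the vertices. Each $h_i$ is a combination of the nodal functions of $\D$, and over each cell the region under a non-zero nodal function is a simplex. By (A), $J(h_i)$ is therefore continuous near the initial position. So all the properties in the previous paragraph hold on an open set $U \subseteq Y$.

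For $i = 0, \ldots, q$, let
\[
Q_i = \conv\{ e_1, \ldots, e_n, \ -(e_1 + \cdots + e_i), \ -(e_{i+1} + \cdots + e_n) \} \subseteq \R^n.
\]
Coning over its boundary from the origin gives a regular unimodular triangulation. Hence $Q_i$ has $\delta$-polynomial
\begin{equation}\label{patch}
(1 + t + \cdots + t^i)(1 + t + \cdots + t^{n-i}).
\end{equation}

Take a position $y \in U$, and stretch it by multiplying all levels by $k$ and all other coordinates by $R$. For large $k$ and $R$, the \emph{patch} $w_i + Q_i$, in which $Q_i$ is not stretched, lies in the interior of $S_i$. Triangulate the patch as above, and extend to a triangulation of $S_i$ by placing the vertices of $S_i$ in a fixed order. Doing so for all $i$ refines $\D$ to a dome $\D^+$.

The combinatorial type of $\D^+$ depends only on the signs of finitely many determinants. These are polynomials in $R$ and $k$ whose coefficients are polynomials on $Y$. For each non-zero determinant, take its leading coefficient in $R$, and then the leading coefficient of this in $k$. Replace $U$ by a small ball, with closure inside $U$, on whose closure none of these coefficients vanishes. Then the type of $\D^+$ is the same for all $y \in U$, $k \geq k_0$ and $R \geq R_0(k)$.

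\emph{Step 2: the lattice sphere.}
Choose such $y$, $k$ and $R$ for which all the stretched points are integral. Glue $\D^+$ to the cone over $\partial \Pi$ from $o$, and map the vertices to their positions in $\Z^n \times 0 \subseteq \Z^d$. This is a lattice sphere. Use Lemma \ref{glue} to create a unimodular facet inside a facet containing $o$. Let $a_*$ be the polynomial of the resulting lattice sphere.

Now let $a \in a_* + \Sigma$. A connected sum along the unimodular facet gives a lattice sphere $(\T, \phi)$ with $a_{\T} = a$. It is the union of $\D^+$ and a complex $\D^-$. By inserting Schlegel diagrams into the cone from $o$, we realise $\D^-$ as a dome over $\Pi$. Let $U'$ be the non-empty open set of positions in $U$, extended by positions in $\R^n$ for the new vertices, for which $\D^-$ is a dome.

\emph{Step 3: a convex realisation.}
Let $M$ be a modulus for $(\T, \phi)$. Fix $k \geq k_0$ so large that $U'$ contains a position whose levels, multiplied by $k$, are integers $X_v$ congruent modulo $M$ to the levels of the points $\phi(v)$. This is possible because $\phi$ satisfies the equalities defining $Y$.

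Consider the following affine family of maps $\psi_x$. If $v = w_i + \rho$, for a vertex $\rho$ of $Q_i$, then the first $n$ coordinates of $\psi_x(v)$ are those of $\psi_x(w_i)$ plus $\rho$, and the last is a free variable. For any other vertex $v$, the level of $\psi_x(v)$ is $X_v$ and the other $d-1$ coordinates are free variables. The family contains a map congruent to $\phi$ modulo $M$. Choose an open box $\Omega$ of positive values for the free variables such that each point of its closure, together with the levels $X_v/k$, gives a position in $U'$. For large $R$ and $x \in R\Omega$, the first $n$ coordinates of $\psi_x$ realise $\D^+$ and $\D^-$ as domes. In particular, no facet has all its vertices at one level.

We check the hypothesis of Lemma \ref{sieve} for a facet $F$. The vertices of $F$ that belong to patches all belong to one patch, and project to a unimodular simplex. So they are affinely independent over every field, for every $x$. Add the other vertices one at a time. Each new vertex $v$ moves freely in a hyperplane $H$ of constant level, independently of the set $E$ of earlier vertices. Since $|E| \leq d-1$, over any field $\aff(E)$ does not contain $H$. Over $\mathbb{C}$, if $\aff(E) \not\subseteq H$, then $\dim (\aff(E) \cap H) \leq d-3$. If $\aff(E) \subseteq H$, then $E \cup v$ lies at one level and is not all of $F$, so again $\dim \aff(E) \leq d-3$. Both codimension conditions follow by induction.

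For every large $R$ we thus obtain a map $\psi_x$ with the same groups as $\phi$. From now on $\Pi$, $\D$ and $\D^{\pm}$ are positioned by its first $n$ coordinates. Its last coordinates define piecewise linear functions $g^+$ on $\D^+$ and $g^-$ on $\D^-$, which agree on $\partial \Pi$.

Call an element of $L(\D^{\pm})$ \emph{integral} if on each cell it is an affine function with integer coefficients. Any element with rational values at the vertices has an integral multiple. Adding an integral function to $g^{\pm}$ moves each facet by a lattice shear, and so preserves all groups. Add a large integral element of $K(\D^+)$ to $g^+$, and subtract a large integral element of $K(\D^-)$ from $g^-$. The region between the two graphs is then a lattice polytope $P_0$ with boundary complex $\T$ and boundary polynomial $a$.

\emph{Step 4: raising the upper dome.}
For $g \in L(\D^+)$ and $m \geq 1$, put
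\[
E_g(m) = \sum_{z \in \Z^n} m \, g(z/m).
\]
If $g \in K(\D^+)$ is integral, then the region $P_g$ between the graphs of $g^-$ and $g^+ + g$ is again a lattice polytope with boundary polynomial $a$. Each $m\,g(z/m)$ is an integer, so counting lattice points on vertical lines gives
\begin{equation}\label{linear}
f_{P_g} = f_{P_0} + E_g.
\end{equation}
Let $\Lambda$ be the group of integer-valued polynomials that involve only the positive powers among $m^d, m^{d-2}, \ldots$. By (\ref{odd}), two admissible polynomials have the same boundary polynomial exactly when their difference lies in $\Lambda$. Every integral function is a difference of two integral elements of $K(\D^+)$. Hence $g \mapsto E_g$ is a linear map from $L(\D^+)$ to $\Lambda \otimes \R$ that takes integral functions into $\Lambda$.

In fact it takes them onto $\Lambda$. Let $g$ be $1$ at $w_i$ and $0$ at the other vertices. It is integral, and $E_g(m) = f_{Q_i}(0) + \cdots + f_{Q_i}(m-1)$. So the generating series of $E_g$ is (\ref{patch}) multiplied by $t/(1-t)^{d+1}$. The generating series of the elements of $\Lambda$ are the series $t\,p(t)/(1-t)^{d+1}$, where $p$ is an integer polynomial with $p(t) = t^n p(t^{-1})$. The polynomials (\ref{patch}) form a basis for these $p$, because the first is $1 + \cdots + t^n$ and their successive differences are $t^i + \cdots + t^{n-i}$.

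\emph{Step 5: the direction $m^d$.}
We claim that, for suitable $R$, there is an integral $g \in K(\D^+)$ with $E_g = c\,m^d$ and $c > 0$. Let $R \to \infty$ along a sequence for which $x/R$ converges. The limit defines a position in $U$. Let $h$ be one of $h_1, \ldots, h_s$, and write $\bar{h}$ for the corresponding function at the limit position. Taking Riemann sums in all coordinates but the first, we obtain for each fixed $m$
\[
R^{1-n} E_h(m) \longrightarrow m^{n} \sum_{l \in \Z} s_{\bar{h}}\Big(\frac{l}{km}\Big).
\]
The function $\tau \mapsto s_{\bar{h}}(\tau/k)$ is continuous, and is polynomial between consecutive integers because the $X_v$ are integers. Apply the Euler--Maclaurin formula on each unit interval. Writing $\beta_{j+1}$ for the Bernoulli numbers, the limit becomes
\[
k\, m^d \int \bar{h} \ - \sum_{j \textrm{ odd}, \ j \leq d-2} \frac{\beta_{j+1}}{(j+1)! \, k^j} \, J_j(\bar{h}) \, m^{d-1-j}.
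\]
There is no term with $j = d-1$, since that derivative is a compactly supported step function.

Pointwise convergence of polynomials of bounded degree implies convergence of their coefficients. Also $\beta_{j+1} \neq 0$ for odd $j$, and positive spanning is an open condition. So we may fix $R$ for which the non-leading parts of $E_{h_1}, \ldots, E_{h_s}$ positively span the $q$-dimensional space of all non-leading parts. The $h_i$ belong to $L(\D^+)$ and are concave on $\Pi$. Adding a suitable non-negative combination of them to any element of $K(\D^+)$, we get $g \in K(\D^+)$ with $E_g = m^d \int g$. Such functions form an open cone in a rational subspace of $L(\D^+)$, so we can take $g$ integral. This proves the claim.

\emph{Step 6: conclusion.}
By Step 4 there is a homomorphism $\theta$ from $\Lambda$ to the integral functions with $E_{\theta(p)} = p$. Let $f$ be admissible with boundary polynomial $a$, and put $A = |c_0| + \cdots + |c_{d-1}| \geq 1$. With $g$ and $c$ as in Step 5, write
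\[
f - f_{P_0} = N E_g + p, \qquad N = \lfloor (c_d - \vol P_0)/c \rfloor, \quad p \in \Lambda.
\]
The coefficients of $p$ are $O(A)$, and hence so are the values of $\theta(p)$. The constants here depend on $a$ but not on $f$. Since $K(\D^+)$ is an open cone containing $g$, there is a constant $\lambda$ such that $Ng + \theta(p) \in K(\D^+)$ whenever $c_d \geq \lambda A$. By (\ref{linear}), $f$ is then the Ehrhart polynomial of $P_{Ng + \theta(p)}$.
\end{proof}

We now deduce the results stated in the introduction.

\begin{theorem}\label{main}
Let $\epsilon > 0$ and let $a(t)$ be the boundary polynomial of an admissible polynomial, with $\|a\|$ sufficiently large in terms of $d$ and $\epsilon$.
\begin{enumerate}
\item If $\dist(a^{\circ}, C_d) \geq \epsilon \|a\|$, then no $d$-dimensional lattice polytope has boundary polynomial $a(t)$.
\item If $\dist(a^{\circ}, V \smallsetminus C_d) \geq \epsilon \|a\|$, then $a(t)$ is unobstructed.
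\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{necessary}. In the second case $a \in a_* + \Sigma$ by Lemma \ref{deep}, and Theorem \ref{sufficient} applies.
\end{proof}

\begin{cor}\label{density}
Let $H_d$ be the closed convex hull of the boundary polynomials of $d$-dimensional lattice polytopes. Among the integer polynomials $a \in H_d$ with $\|a\| \leq N$, the proportion that are unobstructed tends to $1$ as $N \to \infty$.
\end{cor}
\begin{proof}
Let $\gamma > 0$ be the volume of $\{ p \in C_d \mid \|p\| \leq 1 \}$, measured against the integer polynomials in $V$. By Theorem \ref{main}, there are at least $(\gamma - o(1)) N^{\lfloor d/2 \rfloor}$ unobstructed polynomials of norm at most $N$, and they lie in $H_d$. By Theorem \ref{necessary}, for each $\epsilon > 0$ there is a constant $c$ such that $\dist(a^{\circ}, C_d) \leq \epsilon \, a(1) + c$ for all lattice polytopes. This condition is closed and convex, so it holds on $H_d$. Hence $H_d$ has at most $(\gamma + o(1)) N^{\lfloor d/2 \rfloor}$ integer points of norm at most $N$.
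\end{proof}

\begin{theorem}\label{low}
For $d \leq 8$, the cone $C_d$ is defined by the inequalities
\[
a_1 \geq 0, \qquad a_i - a_1 \geq 0 \ \textrm{ for } i = 2, \ldots, \lfloor d/2 \rfloor,
\]
and, if $d = 7$ or $d = 8$, by $a_3 + a_4 - a_1 - a_2 \geq 0$. There is a constant $\kappa$ such that $a(t)$ is unobstructed whenever all the left hand sides are at least $\kappa$.
\end{theorem}
\begin{proof}
Let $C \subseteq V$ be the cone defined by the inequalities. If $p \in \Sigma$, then $a_* + kp$ is the boundary polynomial of a lattice polytope for every $k \geq 1$, by Theorem \ref{sufficient}. So (\ref{known1}) and (\ref{known2}) give $C_d \subseteq C$.

Put $x_i = a_i - a_1$. The following polynomials $p_b$ of Example \ref{blocks} have no linear term, and we list their coordinates $(x_2, \ldots, x_{\lfloor d/2 \rfloor})$.
\[
\begin{array}{c|l}
d & b \mapsto (x_2, \ldots, x_{\lfloor d/2 \rfloor}) \\ \hline
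4 & (1,1) \mapsto (1) \\
5 & (2,1) \mapsto (1) \\
6 & (2,2) \mapsto (1,0), \quad (1,1,1) \mapsto (0,1) \\
7 & (2,1,1) \mapsto (0,1), \quad (4,1) \mapsto (1,1), \quad (3,2) \mapsto (2,1) \\
8 & (2,2,1) \mapsto (0,1,0), \quad (4,2) \mapsto (1,1,0), \\
  & (1,1,1,1) \mapsto (0,0,1), \quad (3,3) \mapsto (1,0,1)
\end{array}
\]
The last inequality reads $x_2 \leq 2x_3$ for $d = 7$, and $x_2 \leq x_3 + x_4$ for $d = 8$. Hence every integer point of $C$ is a non-negative integer combination of $u$ and at most four of the listed polynomials. For $d = 3$, only $u$ is needed. By Example \ref{blocks}, the sum of $4u$ and any integer point of $C$ lies in $\Sigma$. This proves that $C_d = C$. For large enough $\kappa$, the hypothesis implies that $a - a_* - 4u \in C$. Then $a \in a_* + \Sigma$, and $a$ is unobstructed by Theorem \ref{sufficient}.
\end{proof}

\end{document}
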